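# An exact rotating Morris–Thorne wormhole with Lagrangian matter: uniqueness, throat and two-dimensional shadow

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an elementary rotating extension of the zero-redshift Morris–Thorne wormhole that solves all the equations of a fixed action, describing Einstein gravity with irrotational dust and a massless scalar. The throat radius $r_0$ and the angular momentum $J$ are arbitrary integration constants. The dust has negative density and disappears at $J=0$. The scalar is phantom for $3|J|<r_0^2$, canonical for $3|J|>r_0^2$, and absent at equality, where dust alone supports the wormhole. A coupled version of the action gives an elementary family with arbitrary ADM mass, whose static limit is the Ellis–Bronnikov family. All members are analytic, globally hyperbolic and geodesically complete, with two asymptotically flat ends. We prove uniqueness among regular circular two-ended solutions, without assuming that any function depends on the radius alone. For zero mass we determine the oblate throat, the ergoregion threshold and the exact equatorial capture interval. For slow rotation we prove that the full two-dimensional shadow is strictly convex at every inclination, and we compute it through second order. This last result also covers the Kerr-like metric of Sukaiti, Batic and Dutykh when its oblateness is small.

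## I. Introduction

The zero-redshift Morris–Thorne wormhole with shape function $b(r)=r_0^2/r$ has an elementary metric and a Lagrangian source, the phantom scalar of Ellis and Bronnikov [1–3]. It has proved difficult to keep both properties when the wormhole rotates.

One approach starts from the geometry. Within Teo's ansatz [4], Batic, Dutykh and Sukaiti found a unit-lapse solution with a spherical throat [5]. Sukaiti, Batic and Dutykh then obtained an oblate Kerr-like family $(r_0,a,J)$ [6], which is our starting point. Its source is comoving with the zero angular momentum observers (ZAMOs), but is read off from the Einstein tensor and has no known action. Its ADM mass vanishes, radial dependence of two metric functions is assumed, and only an equatorial slice of its shadow is computed.

The other approach starts from the matter. For a phantom scalar alone, regular rotating solutions in four dimensions are known perturbatively and numerically [7–10]. Closed forms were recently found in five dimensions [11]. The four-dimensional closed forms in Refs. [9,12] contain singular sources or are not asymptotically flat.

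Here we keep the unit lapse and ZAMO-comoving source of Ref. [6] and require the matter to obey its own field equations. With $r^2=\ell^2+r_0^2$, the result is

$$
ds^2=-dt^2+\exp\!\Big(-\frac{9J^2\sin^2\theta}{r_0^2r^2}\Big)\big(d\ell^2+r^2d\theta^2\big)+r^2\sin^2\theta\,(d\varphi-\Omega\,dt)^2, \tag{1}
$$

$$
\Omega=\frac{3J}{r_0^3}\Big(\frac\pi2-\arctan\frac{\ell}{r_0}-\frac{r_0\ell}{r^2}\Big). \tag{2}
$$

We derive it together with an extension to arbitrary mass. To our knowledge, these are the first elementary, everywhere regular, asymptotically flat rotating wormholes in four-dimensional general relativity whose matter follows from a fixed action.

**Table I.** Comparison with the closest constructions.

| | Refs. [5,6] | Refs. [7–10] | Ref. [11] | This paper |
|---|---|---|---|---|
| Dimension | 4 | 4 | 5 | 4 |
| Matter action | none | phantom scalar | phantom scalar | dust and scalars |
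| Regular metric | elementary or elliptic | series or numerical | closed form | elementary |
| Nonzero mass | no | yes | yes | yes |

Several ingredients are inherited. The local reduction of stationary axisymmetric dust to linear equations and quadratures goes back to van Stockum and Winicour [13]. The removal of a ring singularity by tuning a scalar charge was explained by Volkov [9], using the superposition method of Eriş and Gürses [14]. Negative-density dust has been combined with a magnetic field to support the static wormhole [15]. The profile (2) occurs in Ref. [5] and, as a first-order perturbation, in Ref. [7]. The new results are the global solutions, their uniqueness, and the shadow theorem.

Section II derives the solutions and describes their source. Section III treats uniqueness, global geometry and optics, and Sec. IV states the remaining limitations. The appendices contain the curvature calculation and the proof of the shadow theorem.

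## II. Derivation of the rotating wormhole

We set $c=G=1$ and consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2\,\partial_\alpha\psi\,\partial^\alpha\sigma-8\pi\rho\,\big(e^{2\lambda\psi}\partial_\alpha\tau\,\partial^\alpha\tau+1\big)\Big]. \tag{3}
$$

The last term is the action of irrotational dust [16], with density $\rho$, velocity potential $\tau$ and a conformal coupling $\lambda$. We use two versions of (3).

* The **minimal model** has $\lambda=0$ and $\sigma=\varepsilon\psi$. It contains dust and one massless scalar, which is canonical for $\varepsilon=1$ and phantom for $\varepsilon=-1$.
* The **coupled model** has any fixed $\lambda\neq0$ and independent $\psi,\sigma$. These amount to one canonical and one phantom scalar.

With $U_\alpha=-e^{\lambda\psi}\partial_\alpha\tau$, the field equations in both cases are

$$
\begin{gathered}
R_{\alpha\beta}=2\,\partial_{(\alpha}\psi\,\partial_{\beta)}\sigma+8\pi\rho\big(U_\alpha U_\beta+\tfrac12g_{\alpha\beta}\big),\\
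\Box\psi=0,\qquad \Box\sigma=-8\pi\lambda\rho,\qquad U^\alpha U_\alpha=-1,\qquad \nabla_\alpha(\rho e^{\lambda\psi}U^\alpha)=0 .
\end{gathered}\tag{4}
$$

A circular stationary and axisymmetric metric has the form

$$
ds^2=-e^{2\Phi}dt^2+q+e^{-2\Phi}W^2(d\varphi-\omega\,dt)^2, \tag{5}
$$

where $q$ is a metric on the meridional surface. In isothermal coordinates we write $q=e^{2h-2\Phi}(du^2+d\theta^2)$. We take $\psi,\sigma,\rho$ independent of $t$ and $\varphi$, and set $\tau=t$. The dust then moves with the ZAMOs, its continuity equation holds identically, and its normalisation gives $\Phi=\lambda\psi$.

Let $\nabla$ now denote the flat gradient in $(u,\theta)$, and put $\partial_w=\frac12(\partial_u-i\partial_\theta)$ and $\zeta=\sigma+\lambda^2\psi$. Appendix A shows that the remaining equations (4) are equivalent to

$$
\nabla^2W=0,\qquad \nabla\cdot(W\nabla\psi)=0,\qquad \nabla\cdot(W^3e^{-4\Phi}\nabla\omega)=0, \tag{6}
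$$

$$
8\pi\rho=-W^2e^{-2\Phi-2h}|\nabla\omega|^2, \tag{7}
$$

$$
2h_wW_w=W_{ww}+2W\psi_w\zeta_w-\tfrac12W^3e^{-4\Phi}\omega_w^2, \tag{8}
$$

$$
\nabla\cdot(W\nabla\zeta)=\lambda W^3e^{-4\Phi}|\nabla\omega|^2, \tag{9}
$$

$$
\nabla^2h=\tfrac34W^2e^{-4\Phi}|\nabla\omega|^2-\nabla\psi\cdot\nabla\zeta . \tag{10}
$$

In vacuum, rotation is a source for $\Phi$, which leads to the nonlinear Ernst equation. Here the dust cancels that source, and the equations can be solved one after another.

Introduce

$$
\ell=r_0\sinh u=r_0\tan x,\qquad r=r_0\cosh u=r_0\sec x,\qquad j=\frac{3J}{r_0^2},\qquad k=\frac{4M}{r_0}.
$$

Thus $|x|<\pi/2$ and $\partial_u=\cos x\,\partial_x$. A prime denotes $d/dx$. Equations (6) are solved by

$$
W=r\sin\theta,\qquad \psi=Q\Big(x-\frac\pi2\Big),\qquad \Phi=\frac{M}{r_0}\Big(x-\frac\pi2\Big),\qquad M=\lambda Qr_0, \tag{11}
$$

and by $\omega=\Omega(x)$ with $r_0\Omega'=-2je^{4\Phi}\cos^2x$. Requiring $\Omega(\pi/2)=0$ gives

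$$
\Omega=\frac{j}{r_0}\left[\frac{1-e^{4\Phi}}{k}-\frac{k+e^{4\Phi}(k\cos2x+2\sin2x)}{k^2+4}\right]. \tag{12}
$$

To solve (8), set $h=\ln r+\nu$, $Z=Q\zeta$ and $F=j^2e^{4\Phi}\cos^2x$. We have

$$
2(\ln r)_wW_w=W_{ww}-\tfrac12W\cos^2x,\qquad W^2e^{-4\Phi}|\nabla\Omega|^2=4F\cos^2x\sin^2\theta .
$$

The real and imaginary parts of (8) therefore become

$$
\sin x\sin\theta\,\nu_x-\sec x\cos\theta\,\nu_\theta=\cos x\sin\theta\,\big(1+Z_x-F\sin^2\theta\big), \tag{13}
$$

$$
\cos\theta\,\nu_x+\tan x\sin\theta\,\nu_\theta=\sin\theta\,Z_\theta . \tag{14}
$$

Substitute $\nu=n(x)\sin^2\theta$ and $Z=Z_0(x)+Z_2(x)\sin^2\theta$. Equation (14), followed by the two powers of $\sin\theta$ in (13), gives

$$
Z_2=\tfrac12n'+n\tan x,\qquad Z_0'=-1-2n\sec^2x,\qquad n''-2n\sec^2x=2F. \tag{15}
$$

The last two relations imply $Z_0=-x-n'-jr_0\Omega$, up to a constant.

The equation for $n$ has homogeneous solutions $\tan x$ and $1+x\tan x$. Direct differentiation also gives

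$$
\big(\partial_x^2-2\sec^2x\big)\Big\{e^{kx}\Big[(k^2-4)\cos^2x+2k\sin2x+8+\frac8k\tan x\Big]\Big\}=(k^2+4)^2e^{kx}\cos^2x .
$$

We choose the homogeneous part to cancel the poles at $x=\pm\pi/2$. With $c_k=(1-e^{-\pi k})/\pi$, this yields

$$
n=\frac{2j^2}{(k^2+4)^2}\Big\{e^{4\Phi}\big[(k^2-4)\cos^2x+2k\sin2x+8\big]+\frac8k\Big[\big(e^{4\Phi}-1-c_k(x-\tfrac\pi2)\big)\tan x-c_k\Big]\Big\}. \tag{16}
$$

At $k=0$, Eqs. (12) and (16) are understood as limits. Then $\Omega$ is given by (2), and

$$
n=-\tfrac12j^2\cos^2x,\qquad Z=(j^2-1)x+\text{const}. \tag{17}
$$

**Theorem 1.** *Let $r_0>0$ and $M,J\in\mathbb R$, and define $\Phi,\Omega,n$ by (11), (12) and (16). The fields*

$$
ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\Big[e^{2n\sin^2\theta}(d\ell^2+r^2d\theta^2)+r^2\sin^2\theta\,(d\varphi-\Omega\,dt)^2\Big], \tag{18}
$$

$$
\tau=t,\qquad \psi=Q\Big(x-\frac\pi2\Big),\qquad \rho=-\frac{9J^2\sin^2\theta}{2\pi r^6}\,e^{6\Phi-2n\sin^2\theta} \tag{19}
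$$

*are real-analytic on $\mathbb R^2\times S^2$.*

*(i) For $M=0$ the metric is (1). The fields solve the minimal model when*

$$
\varepsilon Q^2=j^2-1. \tag{20}
$$

*(ii) For $M\ne0$ they solve the coupled model, with $Q=M/(\lambda r_0)$ and the bounded analytic field $\sigma=Z/Q-\lambda^2\psi$.*

**Proof.** Equations (6)–(8) hold by construction. In the minimal model $Z=\varepsilon Q^2(x-\pi/2)$, which agrees with (17) exactly when (20) holds.

It remains to check (9) and (10). From (15) and $F'=(k-2\tan x)F$ we obtain

$$
Z_2'=2n\sec^2x+n'\tan x+F,\qquad Z_2''=6Z_2\sec^2x+kF,\qquad Z_0''=-4Z_2\sec^2x .
$$

Consequently,

$$
W^{-1}\nabla\cdot(W\nabla Z)=\cos^2x\,(Z_0''+Z_2''\sin^2\theta)+Z_2(4-6\sin^2\theta)=kF\cos^2x\sin^2\theta .
$$

Since $k=4\lambda Q$, this is (9) in the coupled model. In the minimal model, (9) is already contained in (6).

The left side of (10) is $\cos^2x+(\cos x\,\partial_x)^2\nu+\nu_{\theta\theta}$, and the right side is $\cos^2x\,(3F\sin^2\theta-Z_x)$. By (15) and the expression for $Z_2'$, both equal

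$$
\cos^2x+2n+\big(2F\cos^2x-2n-n'\sin x\cos x\big)\sin^2\theta .
$$

We turn to regularity. The function $n$ is analytic on the closed interval $[-\pi/2,\pi/2]$, and so is $2n\sec^2x=n''-2F$. Hence $n=O(\cos^2x)$, and $Z$ is bounded. On the sphere,

$$
e^{2\nu}d\theta^2+\sin^2\theta\,d\varphi^2=d\theta^2+\sin^2\theta\,d\varphi^2+\frac{e^{2n\sin^2\theta}-1}{\sin^2\theta}\,(d\cos\theta)^2
$$

is analytic and positive definite, including at the poles. The lapse $e^\Phi$ is analytic and positive, and the shift $-\Omega\,\partial_\varphi$ is analytic. Thus (18) is analytic and Lorentzian everywhere. $\square$

At $J=0$, the functions $n$, $\Omega$ and $\rho$ vanish, and (18) is the Ellis–Bronnikov wormhole of mass $M$.

### A. Source components and local energy conditions

For the metric (1), the total density and principal pressures in the ZAMO frame are

$$
\widetilde\rho=P+\rho,\qquad P_\ell=P,\qquad P_\theta=P_\varphi=-P,\qquad P=\frac{(j^2-1)r_0^2}{8\pi r^4}\,e^{-2\nu}. \tag{21}
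$$

The scalar is phantom for $|j|<1$, vanishes at $|j|=1$, and is canonical for $|j|>1$. Sufficient rotation therefore removes the need for a phantom scalar.

The null energy condition is still violated, since $\widetilde\rho+P_\theta=\rho<0$ off the axis when $J\neq0$. The total dust mass is finite:

$$
\int\rho\,dV=-9J^2\int_0^\pi\sin^3\theta\,d\theta\int_{-\infty}^{\infty}\frac{d\ell}{r^4}=-\frac{6\pi J^2}{r_0^3}. \tag{22}
$$

### B. Physical status of the supporting source

The action (3) contains no adjustable function, and none of $r_0,M,J$ appears in it. Every matter field obeys its own Euler–Lagrange equation. This is the kind of completion asked for in Ref. [6]. It applies to the geometry (1), whose meridional metric differs from those of Refs. [5,6].

At $M=0$ and $|j|=1$, only gravity and dust remain. The action is then the Lagrange-multiplier form of mimetic gravity [17], so (1) is a vacuum wormhole of that theory.

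Moreover, $\Box\tau=0$, because nothing in the metric depends on $t$ or $\varphi$. A term $f(\Box\tau)$ with $f(0)=f'(0)=0$ therefore has vanishing first variation and may be added without changing the solution. The quadratic case corresponds to low-energy projectable Hořava gravity [18].

## III. Main Results

Subsections A and B concern the whole family (18). The others concern its zero-redshift member (1).

### A. Uniqueness

The radial profiles used in Sec. II are forced by the field equations. We first need a Liouville-type lemma.

**Lemma 2.** *Let $p\in\{2,4\}$, and let $A(\ell)$ be smooth, with $A/r^p$ bounded above and below by positive constants. Every bounded smooth axisymmetric solution on $\mathbb R\times S^2$ of*

$$
\partial_\ell(Af_\ell)+\frac{A}{r^2\sin^{p-1}\theta}\,\partial_\theta(\sin^{p-1}\theta\,f_\theta)=0
$$

*depends on $\ell$ alone.*

**Proof.** Expand $f$ in the Gegenbauer polynomials $C_m^{((p-1)/2)}(\cos\theta)$. The coefficients are bounded and satisfy $\partial_\ell(A\,\partial_\ell f_m)=m(m+p-1)Ar^{-2}f_m$. Hence $G=Af_m\partial_\ell f_m$ obeys

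$$
\partial_\ell G=A(\partial_\ell f_m)^2+m(m+p-1)Ar^{-2}f_m^2\ge0 .
$$

Suppose that $m\ge1$ and $f_m(\ell_0)\neq0$. If $G(\ell_0)\ge0$, then $f_m^2$ is nondecreasing for $\ell>\ell_0$. It follows that $G\ge c\,\ell^{p-1}$ for large $\ell$, with $c>0$. Thus $\partial_\ell(f_m^2)\ge c'/\ell$ with $c'>0$, which contradicts boundedness. If $G(\ell_0)<0$, the same argument applies as $\ell\to-\infty$. $\square$

**Theorem 3.** *Consider a smooth solution of (4) on $\mathbb R^2\times S^2$ with a metric of the circular form (5), where $\Phi,\omega$ are smooth and $\partial_\varphi$ is the standard rotation. Assume that:*

*(a) $\psi,\sigma,\rho,U$ are stationary and axisymmetric, and $U$ is tangent to the symmetry orbits;*

*(b) $\psi,\sigma,\omega$ are bounded;*

*(c) on each end, the spatial metric is uniformly equivalent to $d\ell^2+\ell^2(d\theta^2+\sin^2\theta\,d\varphi^2)$.*

*Up to coordinates and constant shifts and rescalings of the potentials, the solution is that of Theorem 1(i) in the minimal model. In the coupled model with nonconstant $\psi$, it is that of Theorem 1(ii). If $\psi$ is constant, the metric is (1) with $3|J|=r_0^2$.*

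**Proof.** *Step 1: the flow.* By (a), $d\tau=c_1dt+c_2d\varphi$ with invariant coefficients. They are constant because $d\tau$ is closed, and $c_2=0$ by smoothness on the axis. After rescaling $t$ we have $\tau=t$ and $\Phi=\lambda\psi$. Hence (6)–(10) hold in any isothermal chart, and $\Phi$ is bounded.

*Step 2: global coordinates.* The product of $\mathbb R$ with a great circle through the poles is a smooth Riemannian cylinder, made of two copies of the meridional surface. By (c), each end has infinite conformal modulus. The cylinder is therefore conformal to $\mathbb C\setminus\{0\}$.

Rotation by $\pi$ acts on it as an anticonformal involution that preserves each end and fixes the axis. After a rotation of the complex coordinate, this map is $z\mapsto\bar z$. The meridional surface is thus the upper half-plane, and we write $z=e^{u+i\theta}$.

By (6), $W$ is a positive harmonic function there. It vanishes continuously on $\mathbb R\setminus\{0\}$, so its Herglotz measure is supported at $0$ and $\infty$. Hence

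$$
W=(A_+e^u+A_-e^{-u})\sin\theta,\qquad A_\pm\ge0 .
$$

By (c), $W$ is unbounded on both ends, so both constants are positive. A translation of $u$ gives $W=r_0\cosh u\sin\theta$.

*Step 3: the linear fields.* Apply Lemma 2 to $\psi$ with $A=r^2$, and then to $\omega$ with $A=r^4e^{-4\Phi}$. Both are radial. Integrating (6) gives (11) and (12), after a shift of $\psi$, the corresponding rescaling of $\tau$ and $t$, and a change $\varphi\to\varphi+\text{const}\cdot t$.

*Step 4: the ring.* At $u=0$, $\theta=\pi/2$ we have $W_w=0$. Since $h$ is smooth, Eq. (13) requires

$$
1+Z_x-F=0\qquad\text{at }x=0,\ \theta=\pi/2. \tag{23}
$$

In the minimal model this is (20). If $\psi$ is constant, it reads $j^2=1$.

In the coupled model with $Q\ne0$, the difference between $Z$ and its value in Theorem 1 is a bounded solution of $\nabla\cdot(W\nabla f)=0$. By Lemma 2 it equals $c_3x+c_4$, and (23) forces $c_3=0$.

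*Step 5: the conformal factor.* The right side of (8) now agrees with that of the explicit solution. Since $W_w$ vanishes only at the ring, $h$ is determined up to a constant. Smoothness on the axis requires $e^h=W_\theta$ at $\theta=0$, which fixes that constant. Finally, (7) determines $\rho$. $\square$

In particular, irrotational dust alone supports exactly one wormhole of this class, up to scale and sense of rotation.

### B. Asymptotic ends, causal status and completeness

As $\ell\to+\infty$,

$$
e^{2\Phi}=1-\frac{2M}{\ell}+O(\ell^{-2}),\qquad \nu=O(\ell^{-2}),\qquad \Omega=\frac{2J}{\ell^3}+O(\ell^{-4}).
$$

Thus $M$ and $J$ are the ADM charges of this end. On every sphere $\ell=\text{const}$, the Komar angular momentum is

$$
-\frac18\int_0^\pi W^3e^{-4\Phi}\Omega_u\,d\theta=J .
$$

As $\ell\to-\infty$, we have $\Phi=-\pi M/r_0+M/|\ell|+O(|\ell|^{-3})$ and $\nu=O(\ell^{-2})$. Also $\Omega=\Omega_-+O(|\ell|^{-3})$, where $\Omega_-$ is the value of (12) at $x=-\pi/2$. Rescaling $t$ and $\ell$, and using the angle $\varphi-\Omega_-t$, shows that this end is asymptotically flat with mass $-Me^{\pi M/r_0}$.

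**Proposition 4.** *The spacetime (18) is globally hyperbolic and geodesically complete.*

**Proof.** Consider the Riemannian metric $g_+=g+2e^{2\Phi}dt^2$. Since $\Phi$ and $n$ are bounded, $g_+\ge c\,(dt^2+d\ell^2)$ for some $c>0$. The map $(t,\ell)$ is proper, so $g_+$ is complete.

Along a causal curve, $t$ is strictly monotonic and the $g_+$-length is at most a constant times the change in $t$. An inextendible causal curve therefore meets each slice $t=\text{const}$ exactly once.

A geodesic $\gamma$ with conserved energy $E$ and angular momentum $L$ has $\dot t=e^{-2\Phi}(E-\Omega L)$. Hence

$$
g_+(\dot\gamma,\dot\gamma)=g(\dot\gamma,\dot\gamma)+2e^{-2\Phi}(E-\Omega L)^2
$$

is bounded. On a finite affine interval, $(\gamma,\dot\gamma)$ stays in a compact subset of the tangent bundle, so the geodesic extends. $\square$

There are no closed causal curves. There is also no horizon. Through any point, a curve with fixed $\theta$, $d\varphi/dt=\Omega$ and sufficiently small constant $d\ell/dt\neq0$ is timelike, and it reaches either end according to the sign of $d\ell/dt$.

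### C. Quasi-local throat characterisation

From now on $M=0$. In a slice $t=\text{const}$, the sphere $S_\ell$ has mean curvature

$$
H=e^{-\nu}\,\partial_\ell\ln(r^2e^\nu)=e^{-\nu}\,\frac{\ell}{r^2}\Big(2+\frac{j^2r_0^2\sin^2\theta}{r^2}\Big). \tag{24}
$$

The extrinsic curvature of the slice has only an $\ell\varphi$ component, so the null expansions of $S_\ell$ are $\pm H$. Both vanish on $S_0$, where $\partial_\ell H>0$. Thus $S_0$ meets the throat criteria of Ref. [6].

In fact, $S_0$ is the only closed minimal surface in the slice. At a positive maximum of $\ell$, any other such surface would touch a strictly mean-convex sphere from inside, contrary to the maximum principle. A negative minimum is excluded in the same way.

The throat metric is

$$
r_0^2\big(e^{-j^2\sin^2\theta}d\theta^2+\sin^2\theta\,d\varphi^2\big). \tag{25}
$$

Its equator has length $2\pi r_0$ and its polar circumference is shorter when $J\neq0$, so the throat is oblate.

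The throat of Ref. [6] has $1-(a/r_0)^2\sin^2\theta$ in place of the exponential. The two agree through second order in the spin when $|a|=3|J|/r_0$. The matter equations thus tie the oblateness to the angular momentum.

### D. Ergoregion

Take $J>0$. We have $g_{tt}=-1+r^2\Omega^2\sin^2\theta$. For $\ell\ge0$,

$$
\ell\,\Omega\le6J\int_\ell^\infty\frac{s\,ds}{(s^2+r_0^2)^2}=\frac{3J}{r^2},\qquad\text{so}\qquad \partial_\ell(r\Omega)=\frac1r\Big(\ell\,\Omega-\frac{6J}{r^2}\Big)<0 .
$$

The maximum of $r\Omega$ on this side is its throat value $\pi j/2$. An ergoregion is therefore present on this side exactly when $|J|>2r_0^2/(3\pi)$. This is the threshold of Ref. [5], whose $g_{tt}$ is the same. The pure-dust wormhole lies above it.

The isometry $(\ell,\varphi)\mapsto(-\ell,\Omega_-t-\varphi)$ gives the same statement on the other side, for the Killing field that is static at that end.

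### E. Equatorial capture interval and two-dimensional shadow

Let the end $\ell\to+\infty$ be illuminated and the other end dark. An observer at the first end, at inclination $\theta_0$, labels rays of unit energy by

$$
\alpha=-\xi/\sin\theta_0,\qquad \beta=p_\theta,\qquad \xi=p_\varphi .
$$

The shadow is the set of directions whose rays originate at the other end.

#### 1. Critical impact parameters

The null condition gives

$$
1-\Omega\xi=\Big[e^{-2\nu}\Big(p_\ell^2+\frac{p_\theta^2}{r^2}\Big)+\frac{\xi^2}{r^2\sin^2\theta}\Big]^{1/2}\ge\frac{|\xi|}{r}. \tag{26}
$$

An equatorial ray connects the ends exactly when this inequality is strict for every $\ell\in\mathbb R$. Take $j>0$. The functions $\cos x\pm r_0\Omega$ have derivatives $-\sin x\mp2j\cos^2x$. Their maxima lie at $x=\mp x_*$ and equal $\kappa\pm\pi j/2$, where

$$
\sin x_*=\frac{\sqrt{1+16j^2}-1}{4j},\qquad \kappa=\cos x_*+j(x_*+\sin x_*\cos x_*).
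$$

Both maxima are positive, since the functions decrease from them to zero at $x=\pi/2$. The equatorial capture interval is therefore

$$
-\frac{r_0}{\kappa-\pi j/2}<\xi<\frac{r_0}{\kappa+\pi j/2}. \tag{27}
$$

Inequality (26) also holds off the equator. For an equatorial observer, (27) thus gives the horizontal extent of the whole shadow at every spin.

The prograde endpoint comes from a circular photon orbit behind the throat, an effect known for static asymmetric wormholes [19]. Reference [6] instead uses $\xi=[\Omega(0)+1/r_0]^{-1}$, the threshold for reaching the throat. On its smooth two-ended extension, as on ours, $\Omega+1/r$ has a negative derivative at $\ell=0$. Rays with slightly smaller $\xi$ therefore cross the throat, turn around and return. Unless light is absorbed at the throat, the prograde endpoint is $[\max_\ell(\Omega+1/r)]^{-1}$ in both geometries.

#### 2. The complete contour

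With our notation $r^2=\ell^2+r_0^2$, the two-ended metric of Ref. [6] reads

$$
ds^2=-dt^2+(r^2-a^2\sin^2\theta)\Big(\frac{d\ell^2}{r^2-a^2}+d\theta^2\Big)+r^2\sin^2\theta\,(d\varphi-\Omega\,dt)^2, \tag{28}
$$

where now $\partial_\ell\Omega=-6J/(r^3\sqrt{r^2-a^2})$ and $\Omega(+\infty)=0$. To treat both geometries together, put $\hat a=a/r_0$ for (28) and $\hat a=j$ for (1). Let $\delta=|j|+|\hat a|$.

**Theorem 5.** *There is a $\delta_0>0$ such that, for $\delta<\delta_0$ and every inclination, the shadow of (1), and that of (28), is the interior of a single strictly convex closed curve. In units $r_0=1$, and with $s_0=\sin\theta_0$, this curve satisfies*

$$
\alpha^2+\beta^2=\Big(1+\frac\pi2js_0\alpha\Big)^2-4j^2s_0^2\alpha^2-\hat a^2s_0^2(1-\alpha^2)+O(\delta^3). \tag{29}
$$

The proof, in Appendix B, does not require separability of the Hamilton–Jacobi equation. Up to errors $O(\delta^3)$, the contour is an ellipse with centre and semi-axes

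$$
\alpha_c=\frac\pi2js_0,\qquad R_\alpha=1+\Big(\frac{\pi^2}4-2\Big)j^2s_0^2,\qquad R_\beta=1+\Big(\frac{\pi^2j^2}8-\frac{\hat a^2}2\Big)s_0^2 . \tag{30}
$$

For small spin and oblateness, this answers the question in Ref. [6] of whether the shadow boundary stays connected away from the equator.

## IV. Conclusions and Outlook

The zero-redshift Morris–Thorne wormhole has an elementary rotating extension whose ZAMO-comoving source follows from an action. The extension is regular and complete for every angular momentum, and it is unique under the hypotheses of Theorem 3. Rotation makes the throat oblate and reduces the phantom charge until, at $3|J|=r_0^2$, dust alone supports the geometry. The coupled model extends the construction to the whole Ellis–Bronnikov family.

Three limitations remain. First, the matter is exotic: the dust has negative density and is present whenever $J\ne0$, so these are not solutions for a phantom scalar alone. Second, we have not studied stability, and the static phantom seed is known to be unstable [20]. The action now defines a perturbation problem, and the range $|j|\ge1$ is a natural place to examine it. Third, the full shadow contour has been established only for small $\delta$, although its width for an equatorial observer of (1) is known at every spin.

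## Appendix A: Ricci tensor and reduced equations

Write (5) as $q_{AB}dx^Adx^B+G_{ab}dy^ady^b$ with $y^a=(t,\varphi)$, so that $\det G=-W^2$. Let $D$ and $K$ be the connection and Gaussian curvature of $q$. The standard formulae for such a block metric are $R_{aA}=0$ and

$$
R^a{}_b=-\frac1{2W}D^A\big(WG^{-1}D_AG\big)^a{}_b,
$$

$$
R_{AB}=Kq_{AB}-D_AD_B\ln W-\tfrac14\operatorname{tr}\big(G^{-1}D_AG\,G^{-1}D_BG\big).
$$

For (5), the required entries are

$$
(G^{-1}dG)^t{}_\varphi=W^2e^{-4\Phi}d\omega,\qquad (G^{-1}dG)^\varphi{}_\varphi=2\,d(\ln W-\Phi)+\omega W^2e^{-4\Phi}d\omega ,
$$

$$
\operatorname{tr}(G^{-1}dG)=2\,d\ln W,\qquad \operatorname{tr}\big[(G^{-1}dG)^2\big]=4\,d\Phi^2+4(d\ln W-d\Phi)^2-2W^2e^{-4\Phi}d\omega^2 .
$$

Let $0$ and $3$ denote the timelike and azimuthal legs of the ZAMO frame. On invariant functions, $\Box f=W^{-1}D^A(WD_Af)$. Substitution gives

$$
R_{00}=\Box\Phi-\tfrac12W^2e^{-4\Phi}|D\omega|^2,\qquad R_{33}=R_{00}-\frac{D^2W}{W},\qquad R^t{}_\varphi=-\frac{D^A(W^3e^{-4\Phi}D_A\omega)}{2W},
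$$

$$
R_{AB}=Kq_{AB}-\frac{D_AD_BW}{W}-2\Phi_A\Phi_B+\frac{2\Phi_{(A}W_{B)}}{W}+\tfrac12W^2e^{-4\Phi}\omega_A\omega_B .
$$

The Einstein equations require

$$
R_{00}=R_{33}=4\pi\rho,\qquad R^t{}_\varphi=0,\qquad R_{AB}=2\psi_{(A}\sigma_{B)}+4\pi\rho\,q_{AB}.
$$

Together with $\Box\psi=0$ and $\Phi=\lambda\psi$, the first two relations give (6) and (7). The equation for $\sigma$ then gives (9).

The trace-free part of the $AB$ equation is (8), because $D_wD_wW=W_{ww}-2(h-\Phi)_wW_w$ and $\Phi_w^2+\psi_w\sigma_w=\psi_w\zeta_w$. Its trace is (10), because

$$
e^{2h-2\Phi}K=-\nabla^2(h-\Phi)=-\nabla^2h-\frac{\nabla\Phi\cdot\nabla W}{W}.
$$

## Appendix B: Proof of Theorem 5

*A regular form of the ray equations.* Set $r_0=1$. Let $z=(\theta,\varphi,p_\theta,\xi)\in T^*S^2$ and $\Lambda^2=p_\theta^2+\xi^2/\sin^2\theta$. For both metrics, the null condition at unit energy is

$$
B\cos^2x\;p_x^2+V-\sec^2x\,(1-\Omega\xi)^2=0. \tag{B1}
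$$

For (1),

$$
B=1,\qquad V=\Lambda^2+(e^{2\nu}-1)\Big[\frac{\xi^2}{\sin^2\theta}-\sec^2x\,(1-\Omega\xi)^2\Big],
$$

while for (28),

$$
B=1-\hat a^2\cos^2x,\qquad V=\Lambda^2+\hat a^2\big[\sin^2\theta\,(1-\Omega\xi)^2-\xi^2\cos^2x\big].
$$

Since $2\nu=-j^2\cos^2x\sin^2\theta$, both functions $V$ are analytic on the axis and across $x=\pm\pi/2$. In both cases,

$$
V=\Lambda^2+\hat a^2(\sin^2\theta-\xi^2\cos^2x)+O\big(\delta^3(1+\Lambda^2)\big). \tag{B2}
$$

Use half the left side of (B1) as Hamiltonian. Its last term affects $z$ only by a rotation about the axis, which may be discarded by axisymmetry. The rays then obey

$$
\dot x=y,\qquad \dot y=\tfrac12\partial_x\mathcal R,\qquad \dot z=X_{V/2},\qquad y^2=\mathcal R:=B\big[(1-\Omega\xi)^2-V\cos^2x\big]. \tag{B3}
$$

Here $X_{V/2}$ is the Hamiltonian vector field on $T^*S^2$ at fixed $x$. The constraint $y^2=\mathcal R$ is preserved because $\mathcal R$ Poisson-commutes with $V$.

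This system is regular at both infinities. The observer's sky is a fibre of $T^*S^2$ in the section $x=\pi/2$, $y=1$, and $(\alpha,\beta)$ are Cartesian coordinates on that fibre.

*The critical curve.* At $\delta=0$, $\Lambda$ is constant and $y^2=1-\Lambda^2\cos^2x$. Traced backwards from the observer, a ray with $\Lambda<1$ reaches $x=-\pi/2$, and a ray with $\Lambda>1$ returns to $x=\pi/2$. Both arrivals are transversal and take finite parameter time.

Rays with $\Lambda=1$ lie on the unstable manifold $y=\sin x$ of

$$
\Gamma=\{x=y=0,\ \Lambda=1\}.
$$

This is a compact invariant submanifold of the regular hypersurface $y^2=\mathcal R$. Its normal exponents are $\pm1$, and the flow on it is the periodic geodesic flow of the round sphere. It is therefore $m$-normally hyperbolic for every $m$.

We use the persistence theorem of Fenichel and of Hirsch, Pugh and Shub [21], which was applied to photon trapping near Kerr in Ref. [22]. It states that a compact $m$-normally hyperbolic invariant manifold survives small smooth perturbations, together with its local stable and unstable manifolds. These manifolds are $C^m$, jointly with the parameters. The local unstable manifold consists of the points whose backward orbits remain in a fixed neighbourhood.

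Fix $m\ge3$ and transport the perturbed unstable manifold by (B3) to $x=\pi/2$. This takes bounded time and the crossing is transversal. The result is a hypersurface $C^m$-close to $\{\Lambda=1\}$. It meets each sky in a closed curve $\mathcal C$ that is $C^m$-close to the unit circle, uniformly in $\theta_0$. Hence $\mathcal C$ is strictly convex for small $\delta$.

*The remaining rays.* We distinguish three ranges of the value of $\Lambda$ at the observer, with $\eta>0$ small and fixed.

1. If $|\Lambda-1|\le\eta$, the backward ray enters a fixed neighbourhood of $\Gamma$ close to the unstable manifold, which divides that neighbourhood in two. Unless the ray starts on $\mathcal C$, it leaves close to one of the two branches of the stable manifold, according to its side. These branches are perturbations of $y=-\sin x$ and reach $x=\mp\pi/2$ transversally. Thus rays inside $\mathcal C$ come from the other end, and rays outside come from the observer's end.

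2. On the compact set $\Lambda\le2$, $|\Lambda-1|\ge\eta$, the behaviour at $\delta=0$ persists by transversality and continuous dependence.

3. Suppose $\Lambda\ge2$. Along a ray, $dV=\partial_xV\,dx$ and $|\partial_xV|\le C\delta^2(1+\Lambda^2)$. Gronwall's inequality and (B2) keep $\Lambda\ge3/2$ on the first two monotonic legs of $x$. Since $|\Omega\xi|\le C\delta\Lambda$, the condition $\mathcal R\ge0$ then confines the ray to $x>0$, $\cos x\le3/4$. There, for $x<\pi/2$,
$$
\partial_x\mathcal R=\Lambda^2\cos x\,[\,2\sin x+O(\delta)\,]>0 .
$$
Hence $\ddot x>0$, and the ray turns once and returns to the observer's end.

The shadow is therefore exactly the interior of $\mathcal C$.

*The expansion.* The remainder in (B2) is a sum of cubic monomials in $(j,\hat a)$ multiplied by analytic functions. Treating those monomials as additional parameters shows that dropping the remainder moves $\mathcal C$ by $O(\delta^3)$.

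The truncated system conserves $\xi$ and $I=\Lambda^2+\hat a^2\sin^2\theta$. Its critical rays correspond to a double zero of $\mathcal R$ near $x=0$, that is,

$$
I=\min_{x\text{ near }0}\big[\sec^2x\,(1-\Omega\xi)^2+\hat a^2\xi^2\cos^2x\big].
$$

For $x=O(\delta)$, both metrics have $\Omega=\pi j/2-2jx+O(\delta^3)$. The minimum lies at $x=-2j\xi+O(\delta^2)$, and

$$
I=\Big(1-\frac\pi2j\xi\Big)^2-4j^2\xi^2+\hat a^2\xi^2+O(\delta^3).
$$

At the observer, $I=\alpha^2+\beta^2+\hat a^2s_0^2$ and $\xi=-\alpha s_0$. This gives (29). $\square$

## References

[1] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[2] H. G. Ellis, J. Math. Phys. **14**, 104 (1973).

[3] K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[4] E. Teo, Phys. Rev. D **58**, 024014 (1998).

[5] D. Batic, D. Dutykh and M. E. Sukaiti, Eur. Phys. J. C **86**, 179 (2026), arXiv:2602.21906.

[6] M. E. Sukaiti, D. Batic and D. Dutykh, "An exact Kerr-like rotating Morris–Thorne wormhole: throat, ergoregion and equatorial shadow slice," arXiv:2609.22823.

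[7] P. E. Kashargin and S. V. Sushkov, Grav. Cosmol. **14**, 80 (2008); Phys. Rev. D **78**, 064071 (2008).

[8] B. Kleihaus and J. Kunz, Phys. Rev. D **90**, 121503(R) (2014).

[9] M. S. Volkov, Phys. Rev. D **104**, 124064 (2021), arXiv:2109.14496; "Stationary generalizations for the vacuum ring wormhole," arXiv:2605.27600.

[10] N. M. Shirokov and I. Nachevsky, "Rotation slows the instability of Ellis-Bronnikov wormholes," arXiv:2610.29941.

[11] M. Nozawa, arXiv:2610.34672; J. L. Blázquez-Salcedo, L. M. González-Romero, F. S. Khoo, B. Kleihaus, J. Kunz and P. Navarro Moreno, arXiv:2610.38659.

[12] A. Cisterna, K. Müller, K. Pallikaris and A. Viganò, Phys. Rev. D **108**, 024066 (2023); G. Clément and D. Gal'tsov, Phys. Lett. B **838**, 137677 (2023).

[13] W. J. van Stockum, Proc. R. Soc. Edinburgh **57**, 135 (1937); J. Winicour, J. Math. Phys. **16**, 1806 (1975).

[14] A. Eriş and M. Gürses, J. Math. Phys. **18**, 1303 (1977).

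[15] A. A. Shatskii, I. D. Novikov and N. S. Kardashev, Phys. Usp. **51**, 457 (2008); K. A. Bronnikov, L. N. Lipatova, I. D. Novikov and A. A. Shatskiy, arXiv:1312.6929.

[16] J. D. Brown and K. V. Kuchař, Phys. Rev. D **51**, 5600 (1995).

[17] A. H. Chamseddine and V. Mukhanov, JHEP **11**, 135 (2013); A. Golovnev, Phys. Lett. B **728**, 39 (2014).

[18] S. Ramazanov, F. Arroja, M. Celoria, S. Matarrese and L. Pilo, JHEP **06**, 020 (2016).

[19] H. Huang, J. Kunz, J. Yang and C. Zhang, "Light ring behind wormhole throat: geodesics, images and shadows," arXiv:2303.11885.

[20] J. A. González, F. S. Guzmán and O. Sarbach, Class. Quantum Grav. **26**, 015010 (2009).

[21] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics **583** (Springer, 1977).

[22] J. Wunsch and M. Zworski, Ann. Henri Poincaré **12**, 1349 (2011).
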